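# A short proof of the central limit theorem for heavily trimmed subordinators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Remove the $r$ largest jumps from a subordinator. Ipsen, Maller and Resnick proved that, under their condition for the $r$th largest jump to have a limit law, the remainder is conditionally asymptotically normal as $r\to\infty$. Their proof splits into two cases and uses regular variation and de Haan's function classes. We replace that analysis by one inequality between three values of a positive monotone function. The proof takes less than a page and gives almost sure convergence. We also obtain a rate, treat Lévy measures with atoms, and give short proofs of their other limit theorems.

## 1. The theorem and its known proofs

Let $X$ be a driftless subordinator with infinite Lévy measure $\Pi$. Let $\Delta_1\ge\Delta_2\ge\cdots$ be its jumps on $[0,1]$, and let $T_r=\sum_{j>r}\Delta_j$. Put $\overline\Pi(x)=\Pi(x,\infty)$ and

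$$
Q(t)=\inf\{x>0:\overline\Pi(x)\le t\},\qquad
\mu(x)=\int_{(0,x]}u\,\Pi(du),\qquad
\sigma^2(x)=\int_{(0,x]}u^2\,\Pi(du).
$$

The function $Q$ is positive and non-increasing on $(0,\infty)$, and it tends to $0$. We write $\Phi$ for the standard normal distribution function.

The hypothesis of Ipsen, Maller and Resnick [6, (1.5)] is that there are $a_r>0$, $b_r\in\mathbb R$ and $\gamma\in\mathbb R$ such that, as $r\to\infty$ through the integers,

$$
\frac{Q(r-y\sqrt r)-b_r}{a_r}\longrightarrow g(y):=\frac{1-e^{-\gamma y/2}}{\gamma}
\qquad(y\in\mathbb R). \tag{H}
$$

Here $g(y)=y/2$ if $\gamma=0$. In every case $g$ is strictly increasing.

The hypothesis also has the tail form [6, (1.2)]: $(r-\overline\Pi(a_rx+b_r))/\sqrt r\to g^{-1}(x)$ for $x\in g(\mathbb R)$. Indeed, $Q(t)\le z$ if and only if $\overline\Pi(z)\le t$. So both forms say that $Q(r-y\sqrt r)\le a_rx+b_r$ eventually holds when $x>g(y)$ and eventually fails when $x<g(y)$.

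**Theorem 1.** *If $\Pi$ is atomless and (H) holds, then almost surely*

$$
\sup_{x\in\mathbb R}\left|\,P\!\left(\frac{T_r-\mu(\Delta_r)}{\sigma(\Delta_r)}\le x\ \Big|\ \Delta_r\right)-\Phi(x)\right|\longrightarrow0 .
$$

This is the main theorem of [6], namely Theorem 2.1, where atomlessness is a standing assumption. The argument written there gives convergence in probability.

### Previous work

Any proof along the usual lines has two parts.

The first part shows that a compensated Poisson sum is nearly normal when its terms are small compared with its standard deviation. This is classical. Asmussen and Rosiński [1] showed that, for atomless $\Pi$, the standardized sum of the jumps below $\varepsilon$ is asymptotically normal exactly when $\sigma(\varepsilon)/\varepsilon\to\infty$. They also gave a Berry–Esseen bound.

The second part deduces this smallness from (H), and it accounts for nearly all of the proof in [6]. There $Q(t)$ is written as $V(e^{2\sqrt t})$, and $-V$ is shown to be of extended regular variation. The case $\gamma>0$ is excluded. The truncated moments are then analysed through de Haan's class $\mathbf\Gamma$ when $\gamma<0$ and through his class $\mathbf\Pi$ when $\gamma=0$. This takes Propositions 3.1, 3.2, 4.1 and 4.2 of [6], followed by a two-case argument in Section 5.

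Mason [7] later proved a general self-standardized central limit theorem for trimmed subordinators, using a normal approximation theorem of Zaitsev, and recovered the theorem of [6] as a special case. In the present setting his hypothesis is that $\sigma(\Delta_r)/\Delta_r\to\infty$ in probability, so applying his criterion still requires the second part. This description of [7] is from memory, and nothing below depends on it. I know of no other proof.

### What is new

The new argument is Step 1 of Section 2, which does the whole second part in a few lines. Condition (H) makes consecutive decrements of $Q$ comparable, and a positive function cannot decrease by more than its current value. Hence $Q$ loses at most a constant factor between $r$ and $r+\sqrt r$, and this is enough.

The argument needs no regular variation, no asymptotic formula for $\sigma$, no relation between $a_r$ and $b_r$, and no information about the sign of $\gamma$. Step 2 is the classical characteristic function estimate, as in [6], and is included in full.

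Section 2 is the complete proof of Theorem 1. Sections 3 and 4 contain further results.

## 2. Proof of Theorem 1

Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit-rate Poisson process on $(0,\infty)$. Since $Q$ carries Lebesgue measure to $\Pi$, we may take $\Delta_j=Q(\Gamma_j)$ for all $j$. This is the representation of Ferguson and Klass [5]. Put

$$
m(t)=\int_t^\infty Q(u)\,du,\qquad
s(t)^2=\int_t^\infty Q(u)^2\,du,\qquad
Z_r=\frac{T_r-m(\Gamma_r)}{s(\Gamma_r)} .
$$

Both integrals are positive and finite for $t>0$.

Because $\Pi$ is atomless, $\overline\Pi(Q(t))=t$. Thus conditioning on $\Delta_r$ is the same as conditioning on $\Gamma_r$, and $\mu(\Delta_r)=m(\Gamma_r)$, $\sigma(\Delta_r)=s(\Gamma_r)$. So the theorem concerns the law of $Z_r$ given $\Gamma_r$.

**Step 1: the remaining jumps are small.** For large real $t$, let $r=\lfloor t\rfloor$ and $q_j=Q(r+j\sqrt r)$ for $j=0,1,2$. By (H), eventually $q_0>q_1>q_2>0$, and

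$$
\frac{q_0}{q_1}-1=\frac{q_0-q_1}{q_1}\le\frac{q_0-q_1}{q_1-q_2}
\longrightarrow\frac{g(0)-g(-1)}{g(-1)-g(-2)}<\infty . \tag{1}
$$

The limit holds because $a_r$ and $b_r$ cancel in a ratio of differences. Thus $q_0/q_1$ is bounded. By monotonicity, $Q(t)\le q_0$ and

$$
s(t)^2\ge\int_{r+1}^{r+\sqrt r}Q(u)^2\,du\ge(\sqrt r-1)\,q_1^2 .
$$

Therefore

$$
\rho(t):=\frac{Q(t)}{s(t)}=O(t^{-1/4}). \tag{2}
$$

**Step 2: small jumps give a normal limit.** Given $\Gamma_r=t$, the later points form a unit-rate Poisson process on $(t,\infty)$. So the conditional distribution function $F_t$ of $Z_r$ does not depend on $r$. By the exponential formula for Poisson sums, its characteristic function is $e^{\psi_t}$, where

$$
\psi_t(\theta)=\int_t^\infty\left(e^{i\theta Q(u)/s(t)}-1-\frac{i\theta Q(u)}{s(t)}\right)du .
$$

Using $|e^{iv}-1-iv+v^2/2|\le|v|^3/6$, and $Q(u)\le Q(t)$ for $u\ge t$, we get

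$$
\left|\psi_t(\theta)+\frac{\theta^2}2\right|
\le\frac{|\theta|^3}{6\,s(t)^3}\int_t^\infty Q(u)^3\,du
\le\frac{|\theta|^3}{6}\,\rho(t). \tag{3}
$$

By (2) and Lévy's continuity theorem, $F_t\to\Phi$ as $t\to\infty$. Since $\Phi$ is continuous, $d(t):=\sup_x|F_t(x)-\Phi(x)|\to0$. The supremum in Theorem 1 equals $d(\Gamma_r)$, and $\Gamma_r\to\infty$ almost surely. ∎

## 3. What else the proof gives

### 3.1. A rate

*The supremum in Theorem 1 is almost surely $O(r^{-1/4})$.*

For $|\theta|\le1/\rho(t)$, the right side of (3) is at most $\theta^2/6$. The inequality $|e^z-1|\le|z|e^{|z|}$ then gives

$$
|e^{\psi_t(\theta)}-e^{-\theta^2/2}|\le\tfrac16\,\rho(t)\,|\theta|^3e^{-\theta^2/3}.
$$

Esseen's smoothing inequality [4, §XVI.3] states that, for every $A>0$,

$$
d(t)\le\frac1\pi\int_{-A}^{A}\frac{|e^{\psi_t(\theta)}-e^{-\theta^2/2}|}{|\theta|}\,d\theta+\frac{24}{\pi\sqrt{2\pi}\,A}.
$$

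Taking $A=1/\rho(t)$ gives $d(t)\le4\rho(t)$, a bound of the type in [1]. Now use (2) and the fact that $\Gamma_r/r\to1$ almost surely.

### 3.2. The form of the limit is not needed

The formula for $g$ in (H) comes from the classification of limit laws by Buchmann, Maller and Resnick [3]. We can do without that classification.

*Theorem 1 and the rate above remain true if (H) is replaced by the assumption that $(\Delta_r-b_r)/a_r$ converges in law to some nondegenerate limit.*

Let $L$ be the limiting distribution function. Write $g_r(y)$ for the left side of (H), and put $W_r=(r-\Gamma_r)/\sqrt r$. Then $g_r$ is non-decreasing, $g_r(W_r)=(\Delta_r-b_r)/a_r$, and $W_r$ is asymptotically standard normal.

Let $x$ be a continuity point of $L$. The event $\{g_r(W_r)\le x\}$ contains $\{W_r\le y\}$ if $g_r(y)\le x$, and is contained in it otherwise. Hence eventually $g_r(y)\le x$ if $\Phi(y)<L(x)$, and eventually $g_r(y)>x$ if $\Phi(y)>L(x)$.

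By nondegeneracy, choose continuity points $x_1<x_2$ with $L(x_1)>0$ and $L(x_2)<1$. Choose $y_1,y_2$ with $\Phi(y_1)<L(x_1)$ and $\Phi(y_2)>L(x_2)$. Finally choose a continuity point $x_3$ with $L(x_3)>\Phi(y_2+1)$. Eventually

$$
g_r(y_1)\le x_1<x_2<g_r(y_2)\le g_r(y_2+1)\le x_3 .
$$

With $t_r=r-(y_2+1)\sqrt r$, the inequality used in (1) now gives

$$
\frac{Q(t_r)}{Q(t_r+\sqrt r)}-1\le\frac{x_3-x_2}{x_2-x_1}.
$$

Since $t_{r+1}-t_r\to1$, every large $t$ lies in $[t_r,t_r+2]$ for some $r\sim t$. Then $Q(t)\le Q(t_r)$ and $s(t)^2\ge(\sqrt r-2)\,Q(t_r+\sqrt r)^2$. This proves (2), and Step 2 is unchanged.

### 3.3. Atoms

Steps 1 and 2 do not use atomlessness. Thus, *for every infinite $\Pi$ satisfying (H), the conditional distribution function of $Z_r$ given $\Gamma_r$ is almost surely within $O(r^{-1/4})$ of $\Phi$.*

The authors of [6] expected that atomlessness could be removed. The following example shows that one cannot then keep the centering $\mu(\Delta_r)$.

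Let $u_k=k^{3/2}$, and give $\Pi$ mass $u_{k+1}-u_k$ at $e^{-\sqrt{u_k}}$ for $k\ge0$. Then $Q(t)=e^{-\sqrt{u_k}}$ on $[u_k,u_{k+1})$. It follows that $Q(t)\sim e^{-\sqrt t}$ and $s(t)\sim t^{1/4}Q(t)$. In particular, (H) holds with $\gamma=-1$ and $a_r=b_r=e^{-\sqrt r}$.

Let $k$ be the index with $\Gamma_r\in[u_k,u_{k+1})$. Almost surely,

$$
\mu(\Delta_r)-m(\Gamma_r)=(\Gamma_r-u_k)\Delta_r,\qquad
\sigma(\Delta_r)=s(u_k)\sim s(\Gamma_r)\sim r^{1/4}\Delta_r .
$$

On any window $|t-r|\le M\sqrt r$, the intervals $[u_k,u_{k+1})$ have length of order $r^{1/3}$, and the density of $\Gamma_r$ has logarithmic derivative $O(r^{-1/2})$. So the relative position of $\Gamma_r$ in its interval is asymptotically uniform, and $(\Gamma_r-u_k)/r^{1/4}\to\infty$ in probability. Since $Z_r$ is tight,

$$
\frac{T_r-\mu(\Delta_r)}{\sigma(\Delta_r)}\longrightarrow-\infty\quad\text{in probability.}
$$

## 4. The joint limit theorems

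The other results of [6] give joint limits with $\Delta_r$ and replace the random normalizations by deterministic ones. The deterministic normalizations require exact asymptotics, which we obtain for all $\gamma$ at once. The substitution $t=x^2/4$ below is the logarithmic form of the one in [6]. The telescoping is a standard device from the theory of regular variation.

**Lemma 2.** *Under (H) we have $\gamma\le0$ and, locally uniformly in $y$,*

$$
\frac{Q(r-y\sqrt r)}{Q(r)}\to e^{-\gamma y/2},\qquad
\frac{s(r-y\sqrt r)}{s(r)}\to e^{-\gamma y/2},\qquad
\frac{m(r-y\sqrt r)-m(r)}{\sqrt r\,Q(r)}\to2g(y). \tag{4}
$$

*Moreover, $\sqrt r\,\rho(r)^2\to|\gamma|$. In particular, (2) has the exact order when $\gamma<0$.*

*Proof.* We use repeatedly that monotone functions converging to a continuous limit converge locally uniformly.

Put $f(x)=Q(x^2/4)$ and $D(x)=f(x)-f(x+1)$. With $r=\lfloor x^2/4\rfloor$ we have $(x+y)^2/4=r+(y+o(1))\sqrt r$. So (H) gives, as $x\to\infty$ through the reals,

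$$
\frac{D(x+y)}{D(x)}\to\frac{g(-y)-g(-y-1)}{g(0)-g(-1)}=e^{\gamma y/2}.
$$

Asymptotic equivalence of eventually positive functions passes to convergent tail sums and tail integrals. Since $f(x)=\sum_{k\ge0}D(x+k)$, we get $f(x+y)\sim e^{\gamma y/2}f(x)$. As $f$ is non-increasing, $\gamma\le0$. In the same way,

$$
S(x):=s(x^2/4)^2=\tfrac12\int_x^\infty u f(u)^2\,du
$$

satisfies $S(x+y)\sim e^{\gamma y}S(x)$. The first two limits in (4) follow, because $2\sqrt{r-y\sqrt r}=2\sqrt r-y+o(1)$.

Integrating the first limit gives, for $p=1,2$,

$$
\frac1{\sqrt r\,Q(r)^p}\int_{r-y\sqrt r}^{r}Q(u)^p\,du\to\int_0^ye^{-p\gamma v/2}\,dv .
$$

For $p=1$ this is the third limit in (4). For $p=2$ and $y=1$, it says that $s(r-\sqrt r)^2-s(r)^2$, divided by $\sqrt r\,Q(r)^2$, tends to $I=\int_0^1e^{-\gamma v}dv>0$. The same difference divided by $s(r)^2$ tends to $e^{-\gamma}-1=|\gamma|I$. Taking the quotient gives $\sqrt r\,\rho(r)^2\to|\gamma|$. ∎

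**Theorem 3.** *Assume (H), with atoms allowed. Let $Z,W$ be independent standard normal variables, and let $Y=e^{-\gamma W/2}$. Then*

$$
\left(Z_r,\ \frac{\Delta_r-b_r}{a_r},\ \frac{\Delta_r}{Q(r)},\ \frac{s(\Gamma_r)}{s(r)},\ \frac{m(\Gamma_r)-m(r)}{\sqrt r\,Q(r)}\right)
\Rightarrow\bigl(Z,\ g(W),\ Y,\ Y,\ 2g(W)\bigr).
$$

*Proof.* Recall that $W_r=(r-\Gamma_r)/\sqrt r$. Conditioning on $\Gamma_r$ and using bounded convergence,

$$
|P(Z_r\le x,\,W_r\le y)-\Phi(x)P(W_r\le y)|\le E\,d(\Gamma_r)\to0 .
$$

Hence $(Z_r,W_r)\Rightarrow(Z,W)$. Now substitute $y=W_r$ in the locally uniform limits (H) and (4). ∎

To recover the statements of [6], let $\Pi$ be atomless. The first two coordinates in Theorem 3 are then **Corollary 2.1 of [6]**.

Since $g(0)=0$, we may take $b_r=Q(r)$, so that $\mu(b_r)=m(r)$ and $\sigma(b_r)=s(r)$. When $\gamma=0$, (H) at $y=1$ shows that we may also take $a_r=2(Q(r-\sqrt r)-Q(r))$. Put $\kappa_r=\sigma(b_r)/(b_r\sqrt r)$. Jointly with the convergence in Theorem 3,

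$$
\frac{T_r-\mu(\Delta_r)}{\sigma(b_r)}=Z_r\frac{s(\Gamma_r)}{s(r)}\Rightarrow ZY, \tag{5}
$$

and, whenever $\kappa_r\to\kappa<\infty$,

$$
\frac{T_r-\mu(b_r)}{b_r\sqrt r}
=\kappa_rZ_r\frac{s(\Gamma_r)}{s(r)}+\frac{m(\Gamma_r)-m(r)}{\sqrt r\,Q(r)}
\Rightarrow\kappa ZY+2g(W). \tag{6}
$$

**Theorem 2.2 of [6].** If $\gamma<0$, Lemma 2 gives $\kappa=0$. The limits in (5) and (6) are then $ZY$ and $2(Y-1)/|\gamma|$, jointly with $\Delta_r/b_r\Rightarrow Y$. This is part (i), where the variable called $N_\Gamma$ in [6] is $-W$. If $\gamma=0$, the limit in (5) is $Z$, jointly with $(\Delta_r-b_r)/a_r\Rightarrow W/2$. This is part (ii).

**Theorem 2.3 of [6].** Suppose $\gamma=0$ and $\overline\Pi$ is regularly varying at $0$ with index $-\alpha$, where $0\le\alpha\le1$. Karamata's theorem [2, §1.5.6] gives

$$
\int_0^xu\overline\Pi(u)\,du\sim \frac{x^2\overline\Pi(x)}{2-\alpha}\qquad(x\downarrow0).
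$$

Since $\sigma^2(x)=2\int_0^xu\overline\Pi(u)\,du-x^2\overline\Pi(x)$ and $\overline\Pi(b_r)=r$, we get $\kappa_r^2\to c_\alpha:=\alpha/(2-\alpha)$. By (6),

$$
\left(\frac{T_r-\mu(b_r)}{b_r\sqrt r},\ \frac{\Delta_r-b_r}{a_r}\right)\Rightarrow\left(\sqrt{c_\alpha}\,Z+W,\ \frac W2\right).
$$

For $\alpha>0$, dividing the first coordinate by $\kappa_r$ gives part (i), with limit $(Z+W/\sqrt{c_\alpha},\,W/2)$. For $\alpha=0$ the limit is $(W,W/2)$, which is what the proof of part (ii) in [6] obtains. The statement of that part in the arXiv version has a misprint: its first coordinate $N_X$ should be $N_\Gamma$.
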